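\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\RR}{\mathbf R}
\newcommand{\Ss}{\mathbf S}
\newcommand{\BB}{\mathbf B}
\newcommand{\xx}{\mathbf x}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Kk}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title[Fattening in every genus at least 24]{Fattening in Mean Curvature Flow:\\ an Explicit Genus and the Rate of Flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

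\begin{document}

\begin{abstract}
Ilmanen and White constructed compact genus-$g$ surfaces $M_g$ whose first singularity is modeled on a two-ended shrinker $\Sigma_g$. They proved, by a compactness argument, that $M_g$ fattens when $g$ is large. We prove that $M_g$ fattens for every $g\ge 24$. We also show that, as $g\to\infty$, the necks of $\Sigma_g$ converge to one explicit circle and the slope of its asymptotic cone decays exponentially, and we find the exact exponent.

\smallskip\noindent\textbf{Keywords.} Mean curvature flow, fattening, level set flow, shrinkers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carrying out a program announced in \cite{W}, Ilmanen and White \cite{IW} proved the following:

\begin{theorem*}
For $g\ge3$, there is a compact, connected, smoothly embedded surface $M_g\subset\RR^3$ of genus $g$ whose flow has a single singular point at the first singular time, modeled on a shrinker $\Sigma_g$ with genus $g-1$ and two ends. The $\Sigma_g$ converge to a plane with multiplicity $2$, and $M_g$ fattens if $g$ is large enough.
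\end{theorem*}

Their proof gives no value of $g$ for which $M_g$ fattens. Nor does it say where the necks of $\Sigma_g$ go, or how fast $\Sigma_g$ flattens. In this paper, we address all three points.

The \textbf{slope} $m(\Sigma_g)$ is the maximum of $|z|/r$ on the asymptotic cone of $\Sigma_g$, where $(r,\theta,z)$ are cylindrical coordinates. Let $u_-$ and $u_+$ be the solutions of
\begin{equation}\label{ode}
u''+\Big(\frac1r-\frac r2\Big)u'+\frac u2=0
\end{equation}
such that $u_-(0)=1$ and $u_+(r)/r\to1$ as $r\to\infty$. (They are Kummer and Tricomi functions of $r^2/4$.) There is exactly one $r_0>0$ such that $u_->0$ on $[0,r_0]$, $u_+>0$ on $[r_0,\infty)$, and
\begin{equation}\label{balance}
\frac{u_+'}{u_+}(r_0)+\frac{u_-'}{u_-}(r_0)=\frac{r_0}2 ;
\end{equation}
see \cite[\S3]{SZ} or \S\ref{behavior} below. We let
\[
\Lambda=r_0\Big(\frac{u_+'}{u_+}-\frac{u_-'}{u_-}\Big)(r_0).
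\]
Numerically, $r_0\approx1.52$ and $\Lambda\approx3.1$.

\begin{theorem}\label{main}
Let $M_g$ and $\Sigma_g$ be the surfaces constructed in \cite[\S8]{IW}.
\begin{enumerate}[\upshape(i)]
\item For every $g\ge24$, $m(\Sigma_g)<1/\sqrt6$, and $M_g$ fattens at the first singular time.
\item As $g\to\infty$, the curves $\Sigma_g\cap\{z=0\}$ converge to the circle of radius $r_0$. It is not necessary to pass to a subsequence.
\item $m(\Sigma_g)=\exp\big(-g/\Lambda+o(g)\big)$.
\end{enumerate}
\end{theorem}

Assertion (i) is proved in \S\ref{rounded}--\S\ref{fattening}. The proof uses no compactness argument, and its arithmetic can be checked by hand. Assertions (ii) and (iii) are proved in \S\ref{behavior}, independently of (i).

Assertions (ii) and (iii) give exact values, but we do not believe that $24$ is optimal. The computations of Chopp \cite{C} and of Angenent, Chopp, and Ilmanen \cite{ACI} indicate that $g=4$ already suffices. We have not been able to prove that: the range $4\le g\le23$ remains open, as does $g=3$.

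Ketover \cite{K} obtained similar shrinkers by minimax and proved that their cones fatten when the genus is large. By \cite{LZ} and \cite{CDS}, those shrinkers also give compact surfaces that fatten. Nonuniqueness after a conical singularity has since been used to disprove Ilmanen's genus-reduction conjecture \cite{HMW,Ch}. As far as we know, no explicit genus has previously been shown to admit fattening.

Using the linearized doubling method of Kapouleas \cite{Ka}, Shao and Zou \cite{SZ} constructed high genus shrinkers with the symmetries and topology of $\Sigma_g$. The radius $r_0$ and the balancing condition \eqref{balance} are theirs, and \eqref{ode} was studied earlier in \cite{K}. Shao and Zou expect their shrinkers to coincide with those of \cite{IW} and \cite{K}. In a gluing construction, the positions and sizes of the necks are built into the ansatz. Here they have to be deduced, for shrinkers about which only qualitative information is available.

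\section{Overview}\label{overview}

Let $\delta=\pi/g$. The planes $\{\theta=k\delta\}$, $k\in\mathbf Z$, are called \textbf{mirrors}. We write $R=|\xx|$ for the distance to the origin, $\BB_R$ for the ball of radius $R$ about the origin, $\phi$ for the latitude (so $z=R\sin\phi$), and $\rho=e^{-R^2/4}$.

The surfaces $M_g$ are \emph{critical $g$-wheels} in the sense of \cite[\S2]{IW}. Let $\Ss_g$ be the set of shrinkers that arise at the first singular time of critical $g$-wheels. We use the following facts from \cite{IW}.

\begin{enumerate}[\upshape(F1)]
\item (Theorems 4.8 and 7.6, Lemma 9.1.) Each $\Sigma\in\Ss_g$ is smooth, connected, embedded, asymptotically conical, and symmetric about $\{z=0\}$ and about the mirrors. The set $\Sigma\cap\{z=0\}$ consists of $g$ simple closed curves, one of which, $\Gamma$, lies in $\{|\theta|<\delta\}$. The surface $\Sigma^+=\Sigma\cap\{z>0\}$ is the graph of a smooth function $f$ on the exterior $\Omega$ of those curves, and $f_\theta\ge0$ for $0\le\theta\le\delta$.

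In particular, $\Gamma$ meets $\{\theta=0\}$ at two radii $r_1<r_2$, and $r_1\le r\le r_2$ on $\Gamma$.
\item (Theorem 9.4 and its proof.) Any sequence $\Sigma_g\in\Ss_g$ with $g\to\infty$ has a subsequence along which $r_1$ and $r_2$ have a common limit $r_*\in(0,\infty)$. Along it, $\Sigma_g$ converges to $\{z=0\}$ with multiplicity $2$ as varifolds, and smoothly away from the circle of radius $r_*$.
\item (Theorem 9.6.) On bounded sets, the norm of the second fundamental form of $\Sigma^+$ is at most $C/\min\{1,\dist_\Sigma(\cdot,\partial\Sigma^+)\}$, with $C$ independent of $g$.
\end{enumerate}

Let $\nu$ be the unit normal to $\Sigma$ that points upward on $\Sigma^+$. The operator $\Ll=\Delta-\frac12\xx\cdot\nabla$ on $\Sigma$ is symmetric with respect to the weight $\rho$, and
\begin{equation}\label{eigen}
\Ll z=-\tfrac12z,\qquad \Ll z^2+z^2=2|\nabla z|^2,\qquad \Ll(4-R^2)=-(4-R^2).
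\end{equation}

The idea behind Theorem~\ref{main}(i) is as follows. The wheels used in \cite{IW} have an extra monotonicity: each spoke is at least as wide as it is tall. Hence, on the spheres that pass through the holes, $\Sigma$ has latitude at most $\delta$ (\S\ref{rounded}). If the cone were steep, the holes would then have to be close to the origin (\S\ref{profile}), and $\Sigma$ would be nearly flat inside the ring of holes and steep outside it. But a flat sheet pulls harder in the radial direction than a steep one, so the forces could not balance (\S\ref{slices}). Once the cone is known to be flat, an explicit barrier gives fattening (\S\ref{fattening}).

\section{Rounded Wheels}\label{rounded}

\begin{definition}
A surface with the symmetries of a $g$-wheel is \textbf{rounded} if the following holds for every mirror. After rotating about the $z$-axis so that the mirror is $\{y=0\}$,
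\[
J:=y\,\nu_3-z\,\nu_2\ge0\quad\text{on }\{y>0,\ z>0\}.
\]
\end{definition}

This is an infinitesimal form of Alexandrov reflection in planes containing the $x$-axis.

\begin{lemma}\label{rounded-lemma}
The shrinkers $\Sigma_g$ of \cite[\S8]{IW} are rounded. If $\Sigma\in\Ss_g$ is rounded, then $J>0$ on $\{y>0,\,z>0\}$.
\end{lemma}

\begin{proof}
The initial surface is one of those in \cite[Example 2.2]{IW}. It consists of the points of a set $K$ at a fixed distance $s$ from $\partial K$, where $K$ has the symmetries of a $g$-wheel and is a union of balls centered in $\{z=0\}$.

Consider a point of $K$ in the quadrant $\{y\ge0,\,z\ge0\}$. By symmetry, it lies in a ball in $K$ with center $(c_1,c_2,0)$, where $c_2\ge0$. Rotating the point about the $x$-axis toward $\{z=0\}$ does not increase its distance to that center. Thus such rotations preserve $K$ in the quadrant, and the opposite rotations preserve $K^c$.

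Let $q=(x,y,z)$ be a point of the initial surface with $y,z>0$. Choose a nearest point $q'=(x',y',z')$ of $\partial K$ in the closed quadrant. Then $\nu=(q'-q)/s$, so $J=(yz'-zy')/s$. If this were negative, we could rotate points of $K^c$ near $q'$ upward and obtain points of $K^c$ at distance less than $s$ from $q$. Thus $J\ge0$.

Now $J$ is the normal component of a rotation field, so it satisfies the linearized mean curvature flow equation \cite[Proposition 5.6]{IW}. It vanishes on $\{y=0\}$ and on $\{z=0\}$. By the maximum principle, $J\ge0$ persists until the singular time, and it passes to the tangent flow at the origin.

If $J$ vanished at a point of $\Sigma$ in the open quadrant, it would vanish identically, by the strong maximum principle and analyticity. Then $\Sigma$ would be a surface of revolution about the $x$-axis. That is impossible, since $\Sigma\cap\{z=0\}$ is compact and $\Sigma\cap\{y=0\}$ is not.
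\end{proof}

Let $\Sigma_0=\Sigma\cap\{z\ge0,\ 0\le\theta\le\delta\}$. The \textbf{slice} at radius $R$ is $\Sigma_0\cap\partial\BB_R$, rescaled to lie in the unit sphere. We write $\vartheta=\delta-\theta$. Note that $\cos\phi\cos\vartheta$ is the cosine of the angle to the spoke $\{\theta=\delta,\ z=0\}$.

\begin{proposition}\label{circle}
Suppose $\Sigma\in\Ss_g$ is rounded. Then $R=\sqrt{r^2+f^2}$ satisfies $R_r>0$ on $\Omega\setminus\{0\}$. For $R\in(f(0),r_1)\cup(r_2,\infty)$, the slice is a smooth graph $\phi=\phi(\theta)$, and
\begin{gather}
0\le\phi'\le\tan\vartheta\cot\phi,\label{grad}\\
\cos\phi(0)\cos\delta\le\cos\phi\cos\vartheta\le\cos\phi(\delta).\label{circ}
\end{gather}
On $\Sigma_0\cap\partial\BB_{r_1}$ and $\Sigma_0\cap\partial\BB_{r_2}$, we have $\phi\le\delta$.
\end{proposition}

\begin{proof}
Regarding $R$ as a function on $\Omega$, we have $J=\nu_3\,R\,\partial_yR$. For the mirror $\theta=\delta$, Lemma~\ref{rounded-lemma} gives
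\[
\sin\vartheta\,R_r>\cos\vartheta\,R_\theta/r\ge0\qquad(0\le\theta<\delta).
\]
On $\{\theta=\delta\}$, the mirror $\theta=2\delta$ gives $R_r>0$. Since $r_1\le R\le r_2$ on $\partial\Omega$, each of the indicated values of $R$ is taken exactly once on each ray from the origin. Hence the slice is a graph, and $\phi'=R_\theta/(R\sin\phi\,R_r)$, which gives \eqref{grad}.

By \eqref{grad}, $\cos\phi\cos\vartheta$ is nondecreasing in $\theta$, so \eqref{circ} holds. Finally, $\phi(0)\to0$ as $R\uparrow r_1$ or $R\downarrow r_2$.
\end{proof}

\section{The Spoke Profile}\label{profile}

For a function $h$ of $r$, let
\[
\Mm h=\frac{h''}{1+h'^2}+\frac{h'}r-\frac{rh'-h}2 .
\]
Let $\overline f$ and $\underline f$ be the restrictions of $f$ to the rays $\theta=\delta$ and $\theta=0$. They are the maximum and minimum of $f$ on circles, so $\overline f(r)/r\to m(\Sigma)$. On either ray, the shrinker equation reads $\Mm f+f_{\theta\theta}/r^2=0$. Hence
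\begin{equation}\label{subsuper}
\Mm\overline f\ge0,\qquad\Mm\underline f\le0.
\end{equation}
If $h^2=B(a)$ with $a=r^2$, then
\begin{equation}\label{N}
-h\,\Mm h=\Nn[B]:=\frac{B'G-2aBB''}{D}-B'+\frac G2,
\end{equation}
where $G=aB'-B$ and $D=B+aB'^2$.

\begin{lemma}\label{trumpet}
If $\Sigma\in\Ss_g$ and $m(\Sigma)^2\ge1/6$, then
\[
\overline f^{\,2}\ge\frac{a-2}6+\frac1{4(a+1)}\qquad\text{for }a=r^2\ge2.
\]
\end{lemma}

\begin{proof}
Let $B_\beta(a)=\beta(a-2)+\frac1{4(a+1)}$. We first show that $\Nn[B_\beta]>0$ for $a\ge2$ and $\beta\ge1/6$. Put
\[
x=\frac1{a+1}\in(0,\tfrac13],\qquad b=B_\beta'=\beta-\frac{x^2}4,\qquad E=\frac x4-\frac{3x^2}8.
\]
Then $B_\beta=(a-2)b+2E$, $G=2b-2E$, and $B_\beta''=x^3/2$. Thus
\[
b^{-2}D\,\Nn[B_\beta]=(2-aE)-c_1/b-c_0/b^2,
\]
where $2-aE=\frac74+\frac58x-\frac38x^2$ and
\begin{align*}
0\le c_1&=aE+a(a-2)x^3=\tfrac14+\tfrac38x-\tfrac{29}8x^2+3x^3\le\tfrac14+\tfrac38x-\tfrac{21}8x^2\le0.264,\\
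0\le c_0&=2E(E+ax^3)=\tfrac18x^2(1-\tfrac32x)(1+\tfrac52x-4x^2)\le\tfrac16x^2 .
\end{align*}
Since $1/b\le6(1+1.8x^2)\le7.2$, we get
\[
b^{-2}D\,\Nn[B_\beta]\ge\tfrac14-\tfrac{13}8x+3.8x^2>\tfrac1{20}.
\]
The bound is uniform in $x$, so $\Nn[B_\beta]>0$ also holds for $\beta$ slightly less than $1/6$.

Now define $\beta(a)$, for $a>2$, by $\overline f^{\,2}=B_{\beta(a)}(a)$. Then $\beta(a)\to m(\Sigma)^2$ as $a\to\infty$. Suppose that $\beta(a_1)<1/6$ for some $a_1>2$. For small $\eta>0$, the function $\beta(a)-\eta a$ attains its maximum over $[a_1,\infty)$ at a point $a_\eta>a_1$. As $\eta\to0$, we have $\eta a_\eta\to0$ and $\beta(a_\eta)\to\sup_{[a_1,\infty)}\beta\ge1/6$.

At $a_\eta$, with $\beta=\beta(a_\eta)$, the function $B=\overline f^{\,2}$ satisfies
\[
B=B_\beta,\qquad B'=B_\beta'+\eta(a-2),\qquad B''\le B_\beta''+2\eta.
\]
Since $D$ is comparable to $a$, \eqref{subsuper} and \eqref{N} give
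\[
0\ge\Nn[B]\ge\Nn[B_\beta]+\tfrac12\eta(a-2)^2-C\eta a
\]
with $C$ independent of $\eta$. That is impossible if $a_\eta$ is large. It is also impossible if $a_\eta$ stays bounded as $\eta\to0$. Thus $\beta(a)\ge1/6$ for all $a>2$.
\end{proof}

If $\Sigma$ is rounded, let $\sigma(v)$ be the value of $\sin\phi$ at the point of $\Sigma_0\cap\{\theta=\delta\}$ with $R^2=v$.

\begin{corollary}\label{steep}
Suppose that $g\ge24$, that $\Sigma\in\Ss_g$ is rounded, and that $m(\Sigma)^2\ge1/6$. Then $r_2^2<2/\cos^2\delta<2.035$, and
\begin{equation}\label{sigma}
\sigma(v)^2\ge\frac1{7v}\Big(v-2+\frac3{2(v+1)}\Big)\qquad(v\ge2.1).
\end{equation}
The right side of \eqref{sigma} is increasing in $v$.
\end{corollary}

\begin{proof}
By Lemma~\ref{trumpet}, $\overline f^{\,2}\ge r^2/24$ when $r^2\ge2$. At the point of the profile with $R=r_2$, we have $\phi\le\delta$, and $\tan^2\delta<1/24$. Thus $r^2<2$ at that point, and so $r_2^2\cos^2\delta<2$.

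Next, consider the point with $R^2=v\ge2.1$. If $r^2\ge2$, then Lemma~\ref{trumpet} gives $6z^2\ge v-z^2-2+\frac3{2(v+1)}$, which is \eqref{sigma}. If $r^2<2$, then $z^2>v-2$, and \eqref{sigma} follows because $6(v-2)\ge\frac3{2(v+1)}$. The last assertion follows by differentiating.
\end{proof}

\section{Spherical Slices}\label{slices}

In this section, $\Sigma\in\Ss_g$ is rounded. Let $\alpha\in[0,\pi/2]$ be the angle between $\xx$ and the tangent plane, so that $\cos\alpha=|\nabla R|$. Let $ds$ be arclength on the slice. For regular values of $R$, define
\begin{gather*}
\ell=\frac1\delta\int ds,\qquad P=\frac1\delta\int\cos\alpha\,ds,\\
Q=\frac1\delta\int\sin\alpha\,ds,\qquad X=\frac1\delta\int\frac{\sin^2\alpha}{\cos\alpha}\,ds .
\end{gather*}
For $R>r_2$, also define $A=\delta^{-1}\int_0^\delta\sin\phi\,d\theta$. Thus $P$ is the radial force transmitted across the slice, normalized to be $1$ for a plane. Let
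\[
w(R)=R^2e^{-R^2/4},\qquad\omega(R)=Rw'/w=2-R^2/2 .
\]

\begin{lemma}\label{force}
The function $P$ extends to a locally absolutely continuous function of $R>0$, and
\begin{equation}\label{P}
wP=\frac1\delta\int_{\Sigma_0\cap\BB_R}\omega\rho,\qquad RP'=\omega X .
\end{equation}
In particular, $P$ is nondecreasing on $(0,2]$. For $R>r_2$,
\begin{equation}\label{CS}
P^2+Q^2\le\ell^2,\qquad X\ge\frac{Q^2}P,\qquad X\ge\frac{Q}{\sqrt{P^2+Q^2}}\,|RA'|.
\end{equation}
\end{lemma}

\begin{proof}
The first formula in \eqref{P} is the first variation formula for the vectorfield $\xx$, which is tangent to the planes of symmetry. The critical set of $R$ has measure zero by analyticity. Hence the coarea formula gives $R(wP)'=\omega w(P+X)$, which is the second formula.

The first two inequalities in \eqref{CS} follow from the Cauchy--Schwarz inequality. The slice moves with normal speed $\tan\alpha$ with respect to $\log R$, and $\delta A$ is the area between the slice and the equator. Therefore
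\[
(RA')^2\le\Big(\frac1\delta\int\tan\alpha\,ds\Big)^2\le X(X+P)\le X^2(1+P^2/Q^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{inner}
If $\xi:=r_1^2/4<1$, then
\[
P(r_1)\ge1-\frac{e^\xi-\xi}{1-\xi}\,\sin^2\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{eigen}, $z^2/(4-R^2)$ satisfies the maximum principle on $\Sigma\cap\BB_{r_1}$. By Proposition~\ref{circle}, it is therefore at most $\kappa:=\xi\sin^2\delta/(1-\xi)$. Equivalently,
\[
R^2\le v(r):=\frac{r^2+4\kappa}{1+\kappa}\quad\text{on }\Sigma\cap\BB_{r_1}.
\]
Also by Proposition~\ref{circle}, the projection of $\Sigma^+\cap\BB_{r_1}$ contains the disk $\{r<r_1\cos\delta\}$. Note that $v(r_1\cos\delta)=r_1^2$, and that $\omega\rho$ is positive and decreasing for $R<2$. Thus \eqref{P} gives
\[
w(r_1)P(r_1)\ge\int_0^{r_1\cos\delta}\Big(2-\frac v2\Big)e^{-v/4}\,r\,dr
=(1+\kappa)\Big[ve^{-v/4}\Big]_{v(0)}^{r_1^2}\ge(1+\kappa)w(r_1)-4\kappa .
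\]
Now divide by $w(r_1)=4\xi e^{-\xi}$.
\end{proof}

\begin{lemma}\label{outer}
Let $R>r_2$, $v=R^2$, and $\sigma=\sigma(v)$. Then
\begin{equation}\label{Q}
wQ\ge\frac{\sin\delta}{2\delta}\int_v^\infty e^{-v'/4}\sigma(v')\,dv' .
\end{equation}
If $\sigma>\sin\delta$, then
\begin{equation}\label{ell}
\ell\le\frac1\delta\int_0^\delta\frac{\sigma\sqrt{1-\sigma^2}\;d\vartheta}{\cos\vartheta\sqrt{\sigma^2-\sin^2\vartheta}}
=\frac\sigma\delta\arcsin\Big(\frac{\sqrt{1-\sigma^2}}{\sigma}\tan\delta\Big),
\end{equation}
and this bound is increasing in $\delta$ and decreasing in $\sigma$. If $\sigma>\delta$, then
\begin{equation}\label{A}
A\ge\tfrac13\big(2\sigma+\sqrt{\sigma^2-\delta^2}\big).
\end{equation}
Finally, $\limsup_{R\downarrow r_2}A\le\pi\delta/(4\cos\delta)$.
\end{lemma}

\begin{proof}
The rotation field $(-z,0,x)$ preserves the weight $\rho$, so its weighted flux through the boundary of $\Sigma_0\setminus\BB_R$ is zero. There is no flux through $\{\theta=0\}$. The flux through $\{\theta=\delta\}$ is $\sin\delta$ times the integral of $z\rho$ along the profile, and arclength along the profile is at least $dR$. The field is tangent to $\partial\BB_R$ and has length at most $R$ there, so the flux through $\partial\BB_R$ is at most $\delta wQ$ in absolute value. This proves \eqref{Q}.

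By \eqref{circ},
\[
\cos\phi\le\frac{\sqrt{1-\sigma^2}}{\cos\vartheta},\qquad\sin^2\phi\ge\frac{\sigma^2-\sin^2\vartheta}{\cos^2\vartheta}.
\]
By \eqref{grad}, $ds\le\cos\phi\,(1+\tan^2\vartheta/\sin^2\phi)^{1/2}\,d\theta$. Together these give \eqref{ell}. The integrand in \eqref{ell} is increasing in $\vartheta$ and decreasing in $\sigma$.

Next, $\sin\phi\ge\sqrt{\sigma^2-\vartheta^2}$. This is a concave function of $\vartheta^2$, and replacing it by its chord gives \eqref{A}. As $R\downarrow r_2$, \eqref{circ} gives $\limsup\sin\phi\le\sqrt{\delta^2-\vartheta^2}/\cos\delta$, which implies the last assertion.
\end{proof}

\begin{theorem}\label{flat}
If $g\ge24$ and $\Sigma\in\Ss_g$ is rounded, then $m(\Sigma)^2<1/6$.
\end{theorem}

\begin{proof}
Suppose not. We will obtain incompatible bounds for $P(2)$. Each estimate below improves as $\delta$ decreases, so it suffices to evaluate it at $\delta=\pi/24$. Write $v=R^2$. By \eqref{sigma}, we have the following bounds:
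\[
\begin{array}{c|cccccc}
v\ge&2.1&3&4&6&8&12\\ \hline
\sigma(v)\ge&0.199&0.255&0.286&0.316&0.331&0.347
\end{array}
\]
Integrating this step function, we find that $\int_0^\infty e^{-t}\sigma(v+4t)\,dt$ is at least $0.279$ for $v\ge2.1$, and at least $0.311$ for $v=4$. Since $\sin\delta/\delta\ge0.997$, \eqref{Q} gives
\[
Q\ge0.556/v\quad(v\ge2.1),\qquad Q\ge0.155\quad(v=4).
\]
The right side of \eqref{Q} decreases with $v$, and $w$ increases for $v<4$. Hence $Q\ge0.264$ for $r_2^2<v\le2.1$.

At $R=2$, \eqref{ell} with $\sigma=0.286$ gives $\ell<0.9982$. By \eqref{CS},
\begin{equation}\label{upper}
P(2)\le\sqrt{0.9982^2-0.155^2}<0.9862 .
\end{equation}
In particular, $P<1$ on $(0,2]$.

We now bound $P(2)$ from below. By Corollary~\ref{steep}, $r_1^2/4<0.509$. Thus Lemmas~\ref{force} and~\ref{inner} give
\[
P(r_2)\ge P(r_1)\ge1-2.352\sin^2\delta>0.9599 .
\]

For $r_2^2<v\le2.1$, we have $\omega\ge0.95$ and $Q/\sqrt{P^2+Q^2}\ge0.255$. By Lemma~\ref{outer}, $A$ goes from at most $0.1037$ to at least $0.1826$ on this interval. By \eqref{P} and the third inequality in \eqref{CS},
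\[
P(\sqrt{2.1})-P(r_2)\ge0.95\cdot0.255\cdot0.0789>0.0191 .
\]

By \eqref{P} and the second inequality in \eqref{CS},
\[
P(2)-P(\sqrt{2.1})\ge0.556^2\int_{2.1}^4\frac{4-v}{4v^3}\,dv>0.0079 .
\]
Adding the three estimates gives $P(2)>0.9869$, contrary to \eqref{upper}.
\end{proof}

\section{Fattening}\label{fattening}

Wide double cones are known to have connected expanders \cite{ACI,H,BW}, and the computations in \cite{ACI} put the critical slope at about $0.44$. We need a rigorous constant, so we use an explicit barrier with slope $1/\sqrt6\approx0.408$. Let
\[
B(a)=\frac{(a-0.6)(a+5.25)}{6(a+0.7)},\qquad\Kk=\{r^2\ge0.6,\ z^2\le B(r^2)\}.
\]
The boundary of $\Kk$ is a smooth annulus, and the interior of $\Kk$ contains $\{r\ge1,\ z^2\le r^2/6\}$.

\begin{lemma}\label{barrier}
The outward normal velocity of $t\mapsto\sqrt t\,\Kk$ is everywhere strictly greater than the outward component of the mean curvature vector of its boundary.
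\end{lemma}

\begin{proof}
By scaling, we may take $t=1$. Computing as in \eqref{N}, we find that the difference of the two quantities is $N/D^{3/2}$, where
\[
N=B'G-2aBB''-(B'+G/2)D.
\]
Put $x=1.3/(a+0.7)\in(0,1]$. Then
\begin{align*}
6B&=1.3(1-x)(1+3.5x)/x,& 6B'&=1+3.5x^2,\\
6B''&=-7x^3/1.3,& 6G&=-3.95+9.1x-2.45x^2 .
\end{align*}
Multiplying out gives the exact identity
\begin{align*}
216\,xN={}&8.8725-46.775x+39.8125x^2+151.8125x^3-258.873125x^4\\
&+84.678125x^5+2.786875x^6+19.508125x^7 .
\end{align*}
Each coefficient here exceeds the corresponding coefficient of
\begin{multline*}
(x^2-1.25x+0.315)^2(19.5x^3+51.5x^2+170.6x+70)\\
+(1-x)(1.92-6.66x+8.91x^2)+0.3x^3 .
\end{multline*}
That polynomial is positive on $[0,1]$, because $6.66^2<4\cdot1.92\cdot8.91$.
\end{proof}

Let $F_t$ denote the level set flow.

\begin{theorem}\label{fat}
Let $M$ be a critical $g$-wheel with first singular time $T$ and shrinker $\Sigma$. If $m(\Sigma)^2<1/6$, then $F_{T+t}(M)$ contains $0$ in its interior for all small $t>0$.
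\end{theorem}

\begin{proof}
We follow \cite[\S10]{IW}, with Lemma~\ref{barrier} in place of the compactness argument there. Let $K$ be the compact region bounded by $M(T)$. By \cite[Corollaries 4.11 and 10.2]{IW}, there are $\lambda<1/6$ and $\varrho>0$ such that
\[
K\cap\BB_{2\varrho}\subset\{z^2\le\lambda r^2\}.
\]
The set $K$ contains a horizontal disk centered at $0$ whose boundary lies in the interior of $K$. Consequently, $0$ is in the interior of $F_t(K)$ for all small $t>0$. (See the proofs of \cite[Lemma 10.4 and Theorem 10.5]{IW}.)

Choose $t_1\in(0,\varrho^2/4)$ so that $F_t(K)\cap\partial\BB_\varrho\subset\{z^2\le r^2/6\}$ for $t\le t_1$. Let
\[
K_n=\{p:\dist(p,K^c)\ge1/n\}.
\]
Since $0\notin K_n$, there is a $t_0\in(0,t_1)$ such that $K_n\cap\overline{\BB_\varrho}$ lies in the interior of $\sqrt{t_0}\,\Kk$. We claim that
\[
F_t(K_n)\cap\overline{\BB_\varrho}\subset\sqrt{t+t_0}\,\Kk\qquad(0\le t\le t_1).
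\]
By the choice of $t_1$, $F_t(K_n)$ cannot touch the boundary of the barrier on $\partial\BB_\varrho$. By Lemma~\ref{barrier} and the comparison principle for the level set flow \cite{ES}, it cannot first touch inside $\BB_\varrho$. This proves the claim.

Hence $F_t(K_n)$ is disjoint from $\BB_{\sqrt{t/2}}$ for all $n$ and all $t\le t_1$. Flowing the signed distance function to $\partial K$ shows that
\[
F_t(\partial K)=F_t(K)\setminus\textstyle\bigcup_nF_t(K_n).
\]
Thus $F_t(\partial K)\subset F_{T+t}(M)$ contains a neighborhood of $0$ for all small $t>0$.
\end{proof}

Theorem~\ref{main}(i) follows from Lemma~\ref{rounded-lemma} and Theorems~\ref{flat} and~\ref{fat}.

\section{Behavior as $g\to\infty$}\label{behavior}

The next theorem gives Theorem~\ref{main}(ii) and (iii). It does not require the shrinkers to be rounded.

\begin{theorem}
If $\Sigma_g\in\Ss_g$, then $r_1$ and $r_2$ converge to $r_0$ as $g\to\infty$, and $g^{-1}\log m(\Sigma_g)\to-1/\Lambda$.
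\end{theorem}

\begin{proof}
It suffices to prove this for a subsequence of any given sequence, so we may assume that the convergence in (F2) holds. We omit the subscript $g$, and constants are independent of $g$.

By \eqref{eigen}, $\int_\Sigma(4-R^2)\rho=0$, so $\int_\Sigma\rho$ is bounded by a multiple of the area of $\Sigma\cap\BB_3$. The entropy of a shrinker is its Gaussian area \cite{CM}. Hence the area of $\Sigma$ in any ball of radius $\lambda$ is at most $C\lambda^2$.

Let $L=r_*+3$ and $\eps=\max_{[0,L]}\overline f$. By (F2), $\eps\to0$. Let $2\pi\tau$ be the length of $\Gamma$.

\begin{claim}\label{c1}
We have $f\le C\eps(1+r)$. Along a subsequence, $f/\eps$ converges smoothly away from the circle $\{r=r_*\}$ to a continuous function $u(r)\ge0$, not identically zero. The function $u$ is a multiple of $u_-$ on $[0,r_*]$ and a multiple of $u_+$ on $[r_*,\infty)$. Moreover, $\overline f/\eps\to u$ uniformly on $[0,L]$, and $\log m(\Sigma)=\log\eps+O(1)$.
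\end{claim}

For $r\ge3$, $\lambda\ge0$, and $\eta>0$,
\[
\Mm\big(\lambda(r-2)+\eta r^2\big)<0<\Mm\big(\lambda r-\eta r^2\big).
\]
Using \eqref{subsuper} and the maximum principle, and then letting $\eta\to0$, we get
\begin{equation}\label{growth}
\frac{\underline f(L)}{L}\,r\le f\le\frac{\overline f(L)}{L-2}\,(r-2)\qquad(r\ge L).
\end{equation}
This gives the bound on $f$. By elliptic estimates and symmetry, $f/\eps$ subconverges smoothly away from the circle to a radial solution $u$ of \eqref{ode} with at most linear growth.

On $[r_*/2,L]$, \eqref{subsuper} gives
\[
\overline f''\ge-C(1+\overline f'^{\,2})(|\overline f'|+\eps),
\]
and $\overline f'=O(\eps)$ at both endpoints. Integrating from the left gives $\overline f'\ge-C\eps$, and integrating from the right gives $\overline f'\le C\eps$. Thus $\overline f/\eps\to u$ uniformly on $[0,L]$. In particular, $u$ is continuous and $\max_{[0,L]}u=1$.

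The power series of $u_-$ shows that $u_-\le1-r^2/8$, so $u_-$ and $u_+$ are linearly independent. Claim~\ref{c4} below, whose proof does not use the assertion about $m(\Sigma)$, shows that $u(r_*)>0$. Hence $u(L)>0$, and that assertion follows from \eqref{growth}.

\begin{claim}\label{c2}
Let $p_\pm=r_*u'(r_*\pm)$. Then $g\tau/\eps\to p_+-p_->0$.
\end{claim}

By \eqref{eigen}, for almost every $t>0$ and for $t=0$,
\begin{equation}\label{flux}
\int_{\Sigma\cap\{z=t\}}\rho\,|\nabla z|=\frac12\int_{\Sigma\cap\{z>t\}}z\rho .
\end{equation}
Take $t=0$, divide by $2\pi\eps$, and use (F2), Claim~\ref{c1}, and the area bounds. We obtain
\[
e^{-r_*^2/4}\lim\frac{g\tau}\eps=\frac12\int_0^\infty u\,e^{-r^2/4}\,r\,dr>0.
\]
By \eqref{ode}, the right side equals $e^{-r_*^2/4}(p_+-p_-)$. This proves Claim~\ref{c2}. In particular, $g\tau\to0$.

\begin{claim}\label{c3}
On $\Sigma^+\cap\{r_*/2\le r\le L\}$, let $\varrho$ be the horizontal distance to $\partial\Omega$. Then
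\[
|\nabla z|\le\frac{C\tau}{\min\{\varrho,1/g\}},
\]
and for each $k$ there is a $C_k$ such that $z\le C_k\tau$ where $\varrho\le k\tau$.
\end{claim}

Fix a point $q$ in that set, and let $d=\min\{\dist_\Sigma(q,\partial\Sigma^+),1/g\}$. By (F3), for a fixed small $c>0$, the intrinsic ball $U$ of radius $cd$ about $q$ is a graph with small gradient over its tangent plane. It meets a bounded number of wedges of angle $\delta$.

By \eqref{flux} and symmetry, the flux through the portion of a level set of $z$ in one wedge is at most $C\tau$. By the coarea formula,
\[
\int_{U'}|\nabla z|^2\le C\tau\osc_{U'}z
\]
for every ball $U'\subset U$. Let $U'$ have center $q'$ and radius $\lambda$. Since $\Ll z=O(\eps)$ and $\eps\lambda^2\le C\tau$, the interior gradient estimate gives
\[
\lambda^2|\nabla z(q')|^2\le C\tau\osc_{U'}z+C\tau^2 .
\]
Choose $q'$ at which $\dist(\cdot,\partial U)\,|\nabla z|$ attains its maximum $\mu$, and take $\lambda=\frac12\dist(q',\partial U)$. Then $\osc_{U'}z\le2\mu$, so $\mu^2\le C\tau\mu+C\tau^2$. Thus $\mu\le C\tau$, and so $|\nabla z(q)|\le C\tau/d$. Since $d\ge\min\{\varrho,1/g\}$, the first assertion follows.

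If $d/\tau$ is large, then $U$ is nearly horizontal. Its projection then contains a disk of radius $cd/2$ in $\Omega$, so $\varrho\ge cd/2$. Thus $\varrho\le k\tau$ implies $d\le C_k\tau$. Since $g\tau\to0$, this in turn implies $z\le\dist_\Sigma(q,\partial\Sigma^+)\le C_k\tau$. This proves Claim~\ref{c3}.

\begin{claim}\label{c4}
$u(r_*)>0$ and $r_*=r_0$.
\end{claim}

By \eqref{eigen} and the symmetry of $\Ll$,
\[
\int_\Sigma(4-R^2)\rho=0\qquad\text{and}\qquad\int_\Sigma(4-R^2)|\nabla z|^2\rho=0.
\]
Since $2\nu_3=2-|\nabla z|^2-(1-\nu_3)^2$, we obtain the exact identity
\begin{equation}\label{exact}
\int_\Omega\Phi(r^2+f^2)\,dx\,dy=-\frac12\int_{\Sigma^+}(4-R^2)(1-\nu_3)^2\rho,
\end{equation}
where $\Phi(v)=(4-v)e^{-v/4}$.

We show that the right side is $o(\eps^2)$. Note that $(1-\nu_3)^2\le|\nabla z|^4$. By Claim~\ref{c3} and the area bounds, the region $\{\varrho\le1/g\}$ contributes $O(g\tau^2)=O(\eps^2/g)$. For fixed $L'$, we have $|\nabla z|=O(\eps)$ on the rest of $\{r\le L'\}$, so that region contributes $O(\eps^4)$. Finally,
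\[
2\int_\Sigma R^4|\nabla z|^2\rho=\int_\Sigma z^2(\Ll R^4+R^4)\rho\le C\eps^2,
\]
so the region $\{r>L'\}$ contributes at most $C\eps^2/L'^2$. Since $L'$ is arbitrary, the right side of \eqref{exact} is $o(\eps^2)$.

The holes have total area at most $g\pi\tau^2=o(\eps^2)$. Also, $\int_{\RR^2}\Phi(r^2)=0$ and $\Phi'(v)=\frac14(v-8)e^{-v/4}$. Dividing \eqref{exact} by $\eps^2$ and passing to the limit, we get
\[
\int_0^\infty(8-r^2)\,u^2\,e^{-r^2/4}\,r\,dr=0 .
\]
By \eqref{ode}, away from $r_*$ the integrand is the derivative of
\[
4e^{-r^2/4}\big(p^2-\tfrac12r^2pu+r^2u^2\big),\qquad p=ru'.
\]
This expression vanishes at $0$ and at $\infty$, so it is continuous at $r_*$. Since $p_+\ne p_-$, it follows that
\[
p_++p_-=\tfrac12r_*^2\,u(r_*).
\]
If $u(r_*)$ were $0$, then $p_+=-p_-\ne0$, and $r_*$ would be a common zero of the independent solutions $u_\pm$. Thus $u(r_*)>0$. Since $u\ge0$, we have $u_->0$ on $[0,r_*]$ and $u_+>0$ on $[r_*,\infty)$, and $r_*$ satisfies \eqref{balance}.

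The radii with these positivity properties form an interval in $(0,\sqrt8)$. On that interval, the functions $k_\pm=ru_\pm'/u_\pm-r^2/4$ satisfy
\[
rk_\pm'=-k_\pm^2+r^4/16-r^2<0.
\]
Thus \eqref{balance}, which says that $k_++k_-=0$, has only one solution there. This proves Claim~\ref{c4}, and completes the proof of Claim~\ref{c1}.

\medskip
It remains to find the rate. Let $e(\lambda)$ be the average of $f$ over the horizontal circle of radius $\lambda$ about the point $(r_1,0,0)\in\Gamma$. Here $k\tau\le\lambda\le r_*/g$, where $k$ is a large constant.

The curve $\Gamma$ lies within distance $\pi\tau$ of the center, and the other holes are at distance at least $4r_*/g$ from it. By Claim~\ref{c3}, $|Df|\le C\tau/\lambda$ on the circle, and $f\le C\lambda$ inside it. Hence the portion of $\Sigma^+$ over the disk has area $O(g^{-2})$, and $\int z\rho=O(\eps g^{-2})=o(\tau)$ on that portion. Integrating $\Ll z=-z/2$ over that portion therefore gives
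\[
\lambda\,e'(\lambda)=\tau\big(1+o(1)+O(\tau^2/\lambda^2)\big).
\]
By Claims~\ref{c1} and~\ref{c3}, $e(k\tau)=O(\tau)$ and
\[
e(r_*/g)=\overline f(r_1)+O(\tau)=\eps\,\big(u(r_*)+o(1)\big).
\]
Consequently,
\[
\eps\,u(r_*)=(1+o(1))\,\tau\log\frac1{g\tau}.
\]
Dividing by $g\tau$ and using Claims~\ref{c2} and~\ref{c4}, we conclude that
\[
\frac1g\log\frac1{g\tau}\to\frac{u(r_*)}{p_+-p_-}=\frac1\Lambda .
\]
Since $\log m(\Sigma)=\log(g\tau)+O(1)$ by Claims~\ref{c1} and~\ref{c2}, the theorem follows.
\end{proof}

\end{document}
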